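\documentclass{amsart}
\usepackage{amssymb, amsmath}

\title[Monodromy of the multiplier]{The monodromy of quadratic polynomials with a cycle of a given multiplier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Fbar}{\overline{\FF}_2}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\AGL}{\operatorname{AGL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PSL}{\operatorname{PSL}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{question}{Question}

\begin{document}
\begin{abstract}
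The parameters $c$ for which $z^2+c$ has a cycle of period $n$ and multiplier $\lambda$ are the branches of an algebraic function of $\lambda$, of degree about $2^{n-1}$. We show that the monodromy group of this function contains the alternating group for every $n$, and is the symmetric group when $n$ is prime. In particular, a hyperbolic component of the Mandelbrot set can be parametrized by radicals in terms of the multiplier if and only if its period is at most 3.
\end{abstract}

\maketitle

\section{Introduction}

Let $f_c(z)=z^2+c$. If $z_0, ..., z_{n-1}$ is a cycle of exact period $n$ for $f_c$, then its \emph{multiplier} is
\[\lambda=f_c'(z_0)\cdots f_c'(z_{n-1})=2^nz_0\cdots z_{n-1}.\]
The set of $c\in\CC$ for which there is such a cycle with $|\lambda|<1$ is open, and its connected components are the \emph{hyperbolic components of period $n$} of the Mandelbrot set. There are
\[d=d(n)=\frac12\sum_{j\mid n}\mu(n/j)2^j\]
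of them, and by a theorem of Douady and Hubbard \cite{dh} the multiplier maps each component $H$ conformally onto the unit disc. The inverse maps $c_H(\lambda)$ are algebraic. They are the roots of the \emph{multiplier polynomial} $\delta_n(c,\lambda)\in\ZZ[c,\lambda]$, the monic polynomial in $\lambda$ whose roots, for generic $c$, are the multipliers of the $n$-cycles of $f_c$.

For example, the main cardioid and the disc of period 2 are given by
\[c=\frac{\lambda}{2}-\frac{\lambda^2}{4}\qquad\text{and}\qquad c=\frac{\lambda}{4}-1.\]
In period 3 one has to solve a cubic, and the resulting formula was worked out by Giarrusso and Fisher \cite{gf}. One is led to ask whether there is such a formula in any higher period and, more generally, what the Galois group of the functions $c_H(\lambda)$ is.

If one solves for $\lambda$ in terms of $c$ instead, the answer is known: by work of Bousch \cite{bousch} and Morton \cite{morton}, $\delta_n$ is irreducible, and its Galois group over $\CC(c)$ is the full symmetric group. In that direction the branch points are parabolic parameters, which have a combinatorial description. In our direction they are the critical values of the multiplier, for which no such description is available (see \cite{bg} for a count of the critical points and numerical data). We nonetheless determine the group up to index 2, in every period.

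\begin{theorem}\label{th:main}
Let $n\geq 3$. The Galois group of $\delta_n(c,\lambda)$, as a polynomial in $c$ over $\CC(\lambda)$, contains the alternating group $A_{d}$. If $n$ is prime, then it is the symmetric group $S_{d}$.
\end{theorem}

Since $d(n)\geq 6$ for $n\geq 4$, this settles the question about formulas.

\begin{corollary}\label{cor:radicals}
Let $H$ be a hyperbolic component of period $n$. Then $c_H(\lambda)$ can be expressed by radicals over $\CC(\lambda)$ if and only if $n\leq 3$.
\end{corollary}

When $\lambda$ is a root of unity, the roots of $\delta_n$ are parabolic parameters. Morton and Vivaldi \cite{mv} conjectured that the polynomials defining the parabolic parameters of a given type are irreducible over $\QQ$; see \cite{kmst} for period 3, and for infinitely many cases in higher periods. For multipliers of large order we obtain the Galois group, again up to index 2.

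\begin{corollary}\label{cor:parabolic}
Let $n\geq 3$. For all but finitely many roots of unity $\xi$, the Galois group of $\delta_n(c,\xi)$ over the maximal abelian extension of $\QQ$ contains $A_d$.
\end{corollary}

We have not been able to remove the ambiguity of index 2 for composite $n$.

\begin{question}
Is the group in Theorem~\ref{th:main} equal to $S_d$ for every $n$?
\end{question}

Although Theorem~\ref{th:main} is a statement over $\CC$, the proof is mostly 2-adic. Where $\lambda$ is 2-adically small, the multiplier reduces to the collection of all irreducible polynomials of degree $n$ over $\FF_2$, viewed as covers of the line. Where $\lambda$ is a unit, it reduces to covers built from the Carlitz module. Together, the two reductions account for so much ramification that the Riemann--Hurwitz formula leaves almost no room for a factorization of the multiplier. This gives primitivity, and the first reduction also supplies a permutation of small support. Only the last step uses the classification of finite simple groups.

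Reduction modulo 2 in this subject goes back to Gleason's proof that the roots of $\delta_n(c,0)$ are simple (see \cite{dh}). The factorization of that polynomial modulo 2 is described by Buff, Floyd, Koch, and Parry \cite{bfkp}, and reductions of the curves below are studied in \cite{dkoprw}. Rational points at infinity were used by Ingram \cite{ingram} to rule out factorizations of the multiplier map for cubic polynomials, and they play a part here as well.

In Section~\ref{sec:moduli} we introduce the relevant curves, and in Section~\ref{sec:reduction} we describe their reductions. Section~\ref{sec:primitive} shows that the multiplier does not factor over $\QQ$. In Section~\ref{sec:alt} we obtain the alternating group and Corollary~\ref{cor:parabolic}, and Section~\ref{sec:prime} treats prime periods.

\section{Moduli spaces}\label{sec:moduli}

Fix $n\geq 3$, write $n=2^an'$ with $n'$ odd, and set $r=2d/n$. Thus $r$ is the number of $n$-cycles of a generic $f_c$. It is also the cardinality of the set $\Ical$ of irreducible polynomials of degree $n$ in $\FF_2[z]$.

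Let $Y_1(n)$ be the plane curve
\[\prod_{j\mid n}(f_c^j(z)-z)^{\mu(n/j)}=0,\]
let $Y_0(n)$ be its quotient by $(c,z)\mapsto(c,f_c(z))$, and let $X$ be the smooth projective model of $Y_0(n)$ over $\QQ$. We use the following standard facts \cite{dh, bousch, morton}. The curves $Y_1(n)$ and $Y_0(n)$ are smooth and geometrically irreducible. The functions $c$ and $\lambda$ on $X$ have degrees $r$ and $d$, and each has a pole exactly at the points of $X\setminus Y_0(n)$. On $Y_0(n)$, the map $c$ has one ramification point, of index 2, for each primitive (that is, non-satellite) hyperbolic component of period $n$, and no others.

Let $K=\QQ(\lambda)$ and $L=\QQ(X)$. The fibre $\lambda=0$ consists of the $d$ centres, at which $c$ takes distinct values. Hence $L=K(c)$, and the group in Theorem~\ref{th:main} is the monodromy group of $\lambda:X\to\PP^1$. The following is a weak form of the count in \cite{bg}.

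\begin{lemma}\label{lem:total}
The form $d\lambda$ has fewer than $2d-r$ zeros on $Y_0(n)$, counted with multiplicity.
\end{lemma}

\begin{proof}
Let $N_c$ and $N_\lambda$ count the zeros of $dc$ and $d\lambda$ on $Y_0(n)$, and let $s$ be the number of points at infinity. Then
\[N_c-(r+s)=2g(X)-2=N_\lambda-(d+s).\]
The main cardioid has a satellite of period $n$, so $N_c<d$.
\end{proof}

It will be convenient to mark a fixed point as well. The substitution
\[c=\frac\zeta2-\frac{\zeta^2}{4},\qquad z=x+\frac\zeta2\]
conjugates $f_c$ to $\phi(x)=x^2+\zeta x$. Writing $x_i=\phi^i(x)$, we have
\begin{equation}\label{eq:lambda}
\lambda=\prod_{i=0}^{n-1}(\zeta+2x_i).
\end{equation}
Let $\Psi=\prod_{j\mid n}(\phi^j(x)-x)^{\mu(n/j)}\in\ZZ[\zeta,x]$, which is monic of degree $2d$ in $x$. The double cover $\zeta\mapsto c$ is ramified over $c=1/4$, while $Y_1(n)$ is not, so $\Psi$ is geometrically irreducible. Let $L''$ be the function field of $\Psi=0$, and let $L'=L(\zeta)$ be the subfield fixed by $x\mapsto\phi(x)$. In the tower
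\[K\subseteq L\subseteq L'\subseteq L''\]
the successive degrees are $d$, $2$, and $n$. We write $X'$ for the curve with function field $L'$.

\begin{lemma}\label{lem:integral}
The elements $\zeta$ and $x$ are integral over $\ZZ[\lambda]$.
\end{lemma}

\begin{proof}
The elements $\eta_i=2z_i$ satisfy $\eta_i^2-2\eta_{i+1}=-4c$ and $\prod\eta_i=\lambda$. Take a valuation with $|\lambda|\leq 1$, and let $\rho=\max|\eta_i|$. Since $|\eta_i^2-\eta_j^2|\leq\rho$, having $\rho>1$ would force $|\eta_i|=\rho$ for all $i$, and so $|\lambda|>1$. Thus the $\eta_i$ and $4c$ are integral. So are $\zeta$ and $x$, since $\zeta^2-2\zeta+4c=0$ and $\Psi$ is monic.
\end{proof}

\section{Reduction modulo 2}\label{sec:reduction}

We begin with the 2-adic discs $|\lambda|<1$ and $|\lambda|>1$. Let
\[K_0=\Frac\ZZ_2[[\lambda]]\qquad\text{and}\qquad K_\infty=\Frac\ZZ_2[[1/\lambda]].\]

\begin{proposition}\label{prop:discs}
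There are decompositions
\[L'\otimes_KK_0=\prod_{P\in\Ical}F_P\qquad\text{and}\qquad L'\otimes_KK_\infty=\prod_{j=1}^r F_{\infty,j},\]
in which every factor has degree $n$, with the following properties.
\begin{enumerate}
\item We have $F_P=\Frac\ZZ_2[[\zeta]]$, and the image $\lambda_P\in\ZZ_2[[\zeta]]$ of $\lambda$ satisfies
\[\lambda_P(\zeta)\equiv\zeta^n\qquad\text{and}\qquad 2^{-n}\lambda_P(2z)\equiv P(z)\pmod 2.\]
\item The derivative $\lambda_P'$ has at least $n-1-a$ zeros in the disc $|\zeta|<1$, counted with multiplicity.
\item We have $F_{\infty,j}=\Frac\ZZ_2[[1/\zeta]]$, with $1/\lambda\equiv\zeta^{-n}\pmod 2$, and the image of $L'$ lies in $\QQ((1/\zeta))$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $W_n$ be the ring of integers of the unramified extension of $\QQ_2$ of degree $n$. Modulo $(2,\zeta)$ we have $\phi^n(x)-x=x^{2^n}-x$. By Hensel's Lemma, each $\gamma\in\FF_{2^n}$ lifts to a unique root $x_\gamma\in W_n[[\zeta]]$ of $\phi^n(x)-x$. By uniqueness, both $\phi$ and the Frobenius automorphism of $W_n$ send $x_\gamma$ to $x_{\gamma^2}$. If $\gamma$ is a root of $P\in\Ical$, then $x\mapsto x_\gamma$ therefore embeds $L'$ in $F_P=\Frac\ZZ_2[[\zeta]]$. The congruences in (1) follow from \eqref{eq:lambda}.

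By Weierstrass preparation, $\ZZ_2[[\zeta]]$ is free over $\ZZ_2[[\lambda_P]]$ on $1,\zeta,...,\zeta^{n-1}$. So $F_P$ is a factor of $L'\otimes K_0$ of degree $n$. An identification of two of these factors would be continuous on $\ZZ_2[[\zeta]]$ and fix $\zeta$, and hence be the identity. As $\prod_i(Z-x_i)\in L'[Z]$ reduces to $P(Z)$ modulo $(2,\zeta)$, the factors are distinct. Since $nr=2d$, there are no others.

For (2), write $\lambda_P=\sum b_i\zeta^i$. By (1), $b_n$ is odd and $2^j\mid b_{n-j}$. The coefficient of $\zeta^{n-1}$ in $\lambda_P'$ thus has valuation $a$, while that of $\zeta^i$ has valuation greater than $a$ for $i<n-1-a$. The claim follows from Weierstrass preparation.

For (3), put $\sigma=1/\zeta$ and $x_i=\zeta\xi_i$, so that the equations for a cycle become
\begin{equation}\label{eq:infinity}
\xi_i^2+\xi_i=\sigma\xi_{i+1},\qquad \lambda=\sigma^{-n}\prod_i(1+2\xi_i).
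\end{equation}
For each $\epsilon\in\{0,-1\}^{\ZZ/n\ZZ}$ there is a unique solution $\xi_i\in\ZZ[[\sigma]]$ with constant terms $\epsilon_i$, since $2\epsilon_i+1=\pm1$. Up to rotation there are $r$ sequences $\epsilon$ of exact period $n$, and we conclude as before.
\end{proof}

Between the two discs lies the 2-adic Gauss valuation $v$ of $K=\QQ(\lambda)$, with residue field $\FF_2(\lambda)$. Modulo 2, the polynomial $\phi$ is additive, and letting $T$ act as $\phi$ defines the Carlitz module over $\FF_2(\zeta)$. We recall what we need about it from \cite[Chapter~12]{rosen}.

The roots of $\phi^n(x)-x$ in characteristic 2 are simple, and they form a module $\Lambda\cong\FF_2[T]/(T^n-1)$. The field $F=\FF_2(\zeta,\Lambda)$ is abelian over $\FF_2(\zeta)$, with group $(\FF_2[T]/(T^n-1))^\times$, and so the generators of $\Lambda$ are all conjugate. This extension is unramified away from $\zeta^n=1$, including at $\zeta=\infty$ because the constant field is $\FF_2$. Suppose that $\zeta_0^n=1$, and that $Q$ is the minimal polynomial of $\zeta_0$. Then the kernel of reduction on $\Lambda$ at a place above $\zeta_0$ is the $Q$-primary part $\Lambda_Q$, and the inertia group is the group of automorphisms of $\Lambda_Q$. In particular, the inertia group at $\zeta=1$ is a 2-group.

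By Lemma~\ref{lem:integral} and \eqref{eq:lambda}, the extensions of $v$ to $L''$ are exactly the extensions of the Gauss valuation of $\QQ(\zeta)$. Since $\Psi$ is separable modulo 2, they correspond to its irreducible factors modulo 2, and 2 is a uniformizer for each. Their residue fields are the fields
\begin{equation}\label{eq:residue}
\FF_2(\zeta,x)\subseteq F,\qquad \lambda=\zeta^n,
\end{equation}
with $x\in\Lambda$ of exact period $n$.

\begin{lemma}\label{lem:compare}
Let $K\subseteq M\subseteq L'$ be a field, and let $E_1, ..., E_h$ be the residue fields of the extensions of $v$ to $M$.
\begin{enumerate}
\item The places of $E_1, ..., E_h$ above $\lambda=0$ are $\FF_2$-rational. They correspond bijectively to the factors of $M\otimes K_0$, the ramification index being the degree of the factor. The same holds for $\lambda=\infty$ and $K_\infty$.
\item If $E_j$ has a place of ramification index 1 above $\lambda=0$, then it has equally many places above $0$ and above $\infty$.
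\end{enumerate}
\end{lemma}

\begin{proof}
Let $R$ be the integral closure in $M$ of the valuation ring of $v$, so that $R/2R=\prod E_j$. After base change to the localization of $\ZZ_2[[\lambda]]$ at $(2)$, the reduction of $R$ modulo 2 is the product of the completions of the $E_j$ above $\lambda=0$. These completions are therefore the residue fields, at the primes above 2, of the factors of $M\otimes K_0$. Each factor lies in some $F_P$, and the residue field $\FF_2((\zeta))$ of $F_P$ at 2 is totally ramified over $\FF_2((\lambda))$ of the full degree $n$. So each factor has a single prime above 2, whose residue field is totally ramified of full degree. This proves (1) at $0$, and the proof at $\infty$ is the same.

For (2), we may extend constants to $\Fbar$, by (1). Write $E=E_j\Fbar$ and $\theta=\zeta^{2^a}$, so that $\lambda=\theta^{n'}$. The given place shows that $E/\Fbar(\lambda)$ is separable. Hence $E(\theta)$ lies in the field of $2^a$th powers of $F\Fbar$. It follows that $E(\theta)/\Fbar(\theta)$ is abelian, say with group $A$, that it is unramified away from $\theta^{n'}=1$, and that its inertia group at $\theta=1$ is a 2-group.

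The polynomial $Z^{n'}-\lambda$ is Eisenstein at the given place. So every automorphism of $\Fbar(\theta)/\Fbar(\lambda)$ extends to $E(\theta)$, and $E(\theta)/\Fbar(\lambda)$ is Galois, say with group $\Delta$. The inertia groups at the $n'$th roots of unity are conjugate in $\Delta$, and they generate $A$ because $\PP^1$ is simply connected. Thus $A$ is a 2-group. The inertia groups in $\Delta$ above $\lambda=0$ and $\lambda=\infty$ have odd order $n'$, and so are complements to $A$. By the Schur--Zassenhaus Theorem they are conjugate. They therefore have equally many orbits on the embeddings of $E$, which is the claim.
\end{proof}

\section{Factorizations of the multiplier}\label{sec:primitive}

\begin{proposition}\label{prop:primitive}There is no field strictly between $K$ and $L$.
\end{proposition}

We first need to know that not too many members of $\Ical$ are \emph{decomposable}, that is, of the form $U\circ V$ with $U,V\in\FF_2[z]$ of degree at least 2.

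\begin{lemma}\label{lem:count}
The number $D$ of decomposable $P\in\Ical$ satisfies
\[D\leq\frac{n+1-a}{3n-1-a}\,r.\]
\end{lemma}

\begin{proof}
We may assume that $n$ is composite. If $U\circ V$ is irreducible, then $U$ is irreducible and $V$ is not a square, and we may normalize so that $V(0)=0$.

For $n=4$ this leaves only $U=z^2+z+1$ and $V=z^2+z$, so $D\leq 1$, as required. For $n=6$ there are six pairs $(U,V)$, of which three give reducible polynomials: $U=z^2+z+1$ with $V=z^3+z$ or $z^3+z^2$, and $U=z^3+z+1$ with $V=z^2+z$. Thus $D\leq 3<27/8$.

In general, the fraction in the statement is at least $3/10$, since $n+13\geq 7a$. Counting the pairs $(U,V)$ gives the following, and in each case $D\leq 3r/10$.
\[\begin{array}{c|cccccc}
n&8&9&10&12&14&15\\\hline
\text{pairs}&9&8&22&61&82&56\\
r&30&56&99&335&1161&2182
\end{array}\]
Finally, let $n\geq 16$. There are at most $2^{u-2}$ irreducible polynomials of degree $u\geq 2$, so each of the at most $2\sqrt n$ possible degrees $u$ contributes at most $2^{u+n/u-3}\leq 2^{n/2-1}$ pairs. Hence
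\[D\leq \sqrt n\,2^{n/2}\leq\frac{3}{10}\cdot\frac{2^n-2^{n/2+1}}{n}\leq\frac{3r}{10}.\qedhere\]
\end{proof}

For the rest of this section, suppose that $K\subsetneq M\subsetneq L$. Then $M$ is the function field of a geometrically irreducible curve $Y/\QQ$, and we have a factorization
\[X\stackrel{\pi}{\longrightarrow}Y\stackrel{\lambda}{\longrightarrow}\PP^1.\]
Let $m\geq 2$ and $k\geq 2$ be the degrees of these two maps, so that $mk=d$.

\begin{lemma}\label{lem:k=2}
The curve $Y$ has genus 0, and $k=2$.
\end{lemma}

\begin{proof}
Write $M\otimes K_0=\prod_yM_y$, let $u_y=[M_y:K_0]$, and let $\Ical_y$ be the set of $P\in\Ical$ for which $F_P$ lies above $M_y$. Since $[L':M]=2m$, we have
\begin{equation}\label{eq:degrees}
n\,\#\Ical_y=2mu_y.
\end{equation}
Call $y$ \emph{split} if $u_y=1$, and let $B$ be the sum of $\#\Ical_y$ over the non-split $y$.

We first show that $B\leq D$. Give $F_P$ the valuation for which $2$ and $\zeta$ both have weight 1; it is the Gauss valuation in $z=\zeta/2$. By Proposition~\ref{prop:discs}, it restricts on $K_0$ to the Gauss valuation in $w=\lambda/2^n$, and the residue extension is
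\begin{equation}\label{eq:P}
\FF_2(z)/\FF_2(w),\qquad w=P(z).
\end{equation}
This has the full degree $n$. So the valuation of $K_0$ extends uniquely to $M_y$, with residue degree $u_y$. By L\"uroth's Theorem, and since $w=\infty$ is totally ramified, the residue field of $M_y$ is $\FF_2(t)$, where $w=U_y(t)$ for a polynomial $U_y$ of degree $u_y$. Thus every $P\in\Ical_y$ has the form $U_y\circ V$, with $V\in\FF_2[z]$.

If $u_y=n$, then there are only two choices for $V$, whereas $\#\Ical_y=2m\geq4$. So for non-split $y$ all members of $\Ical_y$ are decomposable, and $B\leq D$.

Next, we locate ramification of $\pi$. Above each $\zeta_0\in\overline{\QQ}_2$ with $|\zeta_0|<1$ there are $r$ points of $X'$, one for each $P$. At these points $\zeta-\zeta_0$ is a uniformizer, and $X'\to X$ is unramified since $\zeta_0\neq1$. If $P\in\Ical_y$ with $y$ split, then the image in $F_P$ of any element of $M$ is a meromorphic function of $\lambda_P$. Applying this to a uniformizer on $Y$, we see that $X'\to Y$ has the same ramification index at such a point as $\lambda_P$ has at $\zeta_0$. By Proposition~\ref{prop:discs}(2), the ramification divisor of $\pi$ on $Y_0(n)$ has degree at least
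\[\tfrac12(r-B)(n-1-a).\]

Now let $s$ be the number of geometric poles of $\lambda$ on $Y$. It is at least the number of factors of $M\otimes K_\infty$. By Lemma~\ref{lem:compare}, this is at least the number of split $y$. Hence $ms\geq\frac12(r-B)n$, by \eqref{eq:degrees}.

The form $d\lambda$ has $2g(Y)-2+k+s$ zeros on $Y$. Pulling back to $X$ and using Lemma~\ref{lem:total}, we obtain
\[2d-r>\tfrac12(r-B)(n-1-a)+m\big(2g(Y)-2+k+s\big).\]
Since $mk=d=rn/2$, this gives
\begin{equation}\label{eq:RH}
4m\big(1-g(Y)\big)>r(n+1-a)-B(2n-1-a).
\end{equation}

If $B>0$, then \eqref{eq:degrees} for a non-split $y$ yields $4m\leq nB$. Then \eqref{eq:RH} gives $B(3n-1-a)>r(n+1-a)$, contrary to Lemma~\ref{lem:count}. So $B=0$. It follows from \eqref{eq:RH} that $g(Y)=0$, and that
\[k=\frac{rn}{2m}<\frac{2n}{n+1-a}<3,\]
the last inequality holding because $n+3>3a$.
\end{proof}

It remains to exclude a quadratic subfield, which we do by looking at the valuation $v$.

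\begin{proof}[Proof of Proposition~\ref{prop:primitive}]
By Proposition~\ref{prop:discs}(3), the curve $Y$ has a $\QQ$-rational point, and so $M$ is a rational function field over $\QQ$.

Suppose first that $v$ has just one extension to $M$, with residue field $E$. The ruled residue theorem \cite{ohm} says that a residually transcendental extension of a valuation to a rational function field has a residue field which is rational over a finite extension of the original one. So $E$ has at most three $\FF_2$-rational places. But we found above that $B=0$. By Lemma~\ref{lem:compare}, $E$ then has two rational places above $0$ and two above $\infty$, a contradiction.

Hence $v$ splits in $M$. Write $M=K(\sqrt q)$, with $q\in\QQ[\lambda]$ squarefree and non-constant. By Lemma~\ref{lem:compare}(1), $q$ is a square in both $K_0$ and $K_\infty$, so its roots in $\overline{\QQ}_2$ are units. Let $W$ be the ring of Witt vectors of $\Fbar$, choose $\lambda_0\in W^\times$ congruent to a root of $q$, and put
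\[\Ocal=W[[\lambda-\lambda_0]],\qquad K_1=\Frac\Ocal.\]
Since $q$ has a simple zero in this residue disc, it is not a square in $K_1$.

The integral closure $\overline\Ocal$ of $\Ocal$ in $\overline{K}_1$ is a local ring with residue field $\Fbar$, on which $\Gal(\overline K_1/K_1)$ acts trivially. By Lemma~\ref{lem:integral}, every $K$-embedding $L''\to\overline K_1$ sends $\zeta$ and $x$ into $\overline\Ocal$. For $(\zeta_0,x_0)\in\Fbar^2$, let $\Omega(\zeta_0,x_0)$ be the set of embeddings for which $(\zeta,x)$ reduces to $(\zeta_0,x_0)$. This set is stable under the Galois group, which interchanges the two embeddings of $M$. Thus \emph{exactly half} of its members restrict to each embedding of $M$. We will find a point $(\zeta_0,x_0)$ for which this fails.

Choose a prime $\mathfrak p$ of $\overline\Ocal$ above $2\Ocal$. It defines a valuation on $\overline K_1$ extending $v$, and the two embeddings of $M$ induce the two different extensions of $v$ to $M$. Reduction modulo $\mathfrak p$ sends an embedding of $L''$ to an $\FF_2(\lambda)$-embedding of one of the fields \eqref{eq:residue}, that is, to a pair $(\bar\zeta,\bar x)$ with $\bar\zeta^n=\lambda$ and $\bar x$ of exact period $n$.

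Every such pair arises exactly $2^a$ times. Indeed, the embeddings inducing a given valuation on $L''$ form one orbit of the decomposition group, as do the embeddings of its residue field; the ramification index is 1; and the residue field has inseparable degree $2^a$ over $\FF_2(\lambda)$.

The generators of $\Lambda$ are the roots of a single irreducible factor of $\Psi$ modulo 2. So the embeddings for which $\bar x$ is a generator all induce the same valuation on $L''$, and hence have the same restriction to $M$. It now suffices to choose $(\zeta_0,x_0)$ so that $\bar x$ is a generator for more than half of the pairs $(\bar\zeta,\bar x)$ reducing to it.

Let $\bar\lambda_0\neq0$ be the residue of $\lambda_0$. Each $\zeta_0$ with $\zeta_0^n=\bar\lambda_0$ is the reduction of exactly one $\bar\zeta$, and we take $x_0$ to be the reduction of a generator of the corresponding module $\Lambda$. If $\bar\lambda_0\neq1$, then reduction is injective on $\Lambda$, and we are done.

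If $\bar\lambda_0=1$, take $\zeta_0$ to be a primitive $n'$th root of unity, with minimal polynomial $Q$. Then $\bar x$ ranges over the points of exact period $n$ in a coset of $\Lambda_Q$. The generators of $\Lambda$ make up a proportion $1-2^{-\deg Q}$ of this coset, and all of them have exact period $n$. For $n'>1$ this proportion is at least $3/4$. For $n'=1$ it is $1/2$, but then the coset is all of $\Lambda$, and contains the fixed point $0$. In either case more than half of the $\bar x$ are generators, which is the desired contradiction.
\end{proof}

\section{The alternating group}\label{sec:alt}

Let $G\subseteq S_d$ be the Galois group of the normal closure of $L/K$. By Proposition~\ref{prop:primitive}, $G$ is primitive.

\begin{proposition}\label{prop:alt}
If $n\geq4$, then $G$ contains $A_d$.
\end{proposition}

We use three facts about permutation groups, all consequences of the classification of finite simple groups.
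\begin{enumerate}
\item[(a)] If a primitive group of degree $d$ does not contain $A_d$, then each of its non-trivial elements moves at least $2(\sqrt d-1)$ points \cite{ls}.
\item[(b)] A primitive group $\Gamma$ of degree $n\geq5$ containing an $n$-cycle is one of the following \cite{jones}: a subgroup of $\AGL_1(n)$, with $n$ prime; $A_n$ or $S_n$; a group between $\PGL_j(q)$ and $\operatorname{P\Gamma L}_j(q)$, with $n=(q^j-1)/(q-1)$; $\PSL_2(11)$ or $M_{11}$, with $n=11$; or $M_{23}$, with $n=23$.
\item[(c)] In all but the first case of (b), $\Gamma$ is doubly transitive, and has a unique minimal normal subgroup $S$, which is non-abelian and simple. The group $S$ has no proper subgroup of index at most $n/2$, and $\Gamma$ has at most two inequivalent faithful doubly transitive actions of degree $n$ (one, if $n=5$). See \cite[Table~5.2.A]{kl} and \cite[Table~7.4]{cameron}; for the two Mathieu groups, the claim about the index holds because the prime $n$ divides $\#S$.
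\end{enumerate}

For $P\in\Ical$, let $\Gamma_P$ be the Galois group of $P(z)-w$ over $\FF_2(w)$. Frobenius at $w=0$ is an $n$-cycle in $\Gamma_P$, and $\Gamma_P$ is primitive exactly when $P$ is indecomposable.

\begin{lemma}\label{lem:nonsolvable}
If $n\geq5$, then $\Gamma_P$ is primitive and non-solvable for some $P\in\Ical$.
\end{lemma}

\begin{proof}
For composite $n$, this follows from Lemma~\ref{lem:count} and (b). So let $n$ be prime, and suppose that $\Gamma_P\subseteq\AGL_1(n)$.

A non-trivial subgroup of $\AGL_1(n)$ either is transitive, or fixes one point and acts freely on the rest. Applying this to inertia groups, for each critical value $b\in\Fbar$ of $P$ we have
\[P-b=(z-\alpha)^n\qquad\text{or}\qquad P-b=(z-\alpha)h(z)^e,\]
with $(z-\alpha)h$ squarefree and $e\geq2$. Such a fibre contains all $n-1$ zeros of $P'$, unless we are in the second case with $e$ odd, when it contains $(1-1/e)(n-1)$ of them. This is always more than half. So there is just one critical value, and the case of odd $e$ does not occur.

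It follows that $b\in\FF_2$, and that $b=1$ since $P$ is separable. Therefore $P+1=(z+\alpha)h_1^2$, with $\alpha\in\FF_2$ and $h_1\in\FF_2[z]$. Since $P$ has no root in $\FF_2$, we have $h_1(\alpha+1)=0$. There are at most $2^{(n-1)/2}$ such polynomials, which is less than $r=(2^n-2)/n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:alt}]
Consider the Gauss valuation of $K$ in $w=\lambda/2^n$. Its extensions to $L'$ correspond to the $P\in\Ical$, with the separable residue extensions \eqref{eq:P}. The involution of $L'/L$ is induced by $(\zeta,x)\mapsto(2-\zeta,x+\zeta-1)$, and so it exchanges the valuations belonging to $P(z)$ and $P(z+1)$.

Our valuation is thus unramified in $L$, and its decomposition group $\Gamma\subseteq G$ has the following orbits. For each pair of distinct polynomials $P(z)$, $P(z+1)$ in $\Ical$ there is one orbit of length $n$, on which $\Gamma$ acts as on the roots of $P(z)-w$. For each $P$ with $P(z)=P(z+1)$ there is one orbit of length $n/2$.

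If $n=4$, then the orbits have lengths 4 and 2, and the first belongs to $P=z^4+z^3+1$. Since $P+1=z^3(z+1)$, some element of $\Gamma$ acts on it as a 3-cycle. The square of this element is a 3-cycle in $G$, and Jordan's Theorem gives $A_6\subseteq G$.

Now let $n\geq5$. Among the $P$ provided by Lemma~\ref{lem:nonsolvable}, choose one with $\#\Gamma_P$ maximal, and let $S\subseteq\Gamma_P$ be as in (c). For an orbit $O$, let $N_O$ be the kernel of the action of $\Gamma$ on $O$. Call $O$ \emph{exceptional} if $N_O$ has trivial image in $\Gamma_P$.

We claim that there are at most two exceptional orbits, and only one if $n=5$. If $O$ is exceptional, then $\Gamma/N_O$ maps onto $\Gamma_P$. Let $J\subseteq\Gamma/N_O$ be a minimal subgroup with image $S$. By (c), every proper subgroup of $J$ has index greater than $n/2$, so $J$ acts trivially on any set of size at most $n/2$. Since $J$ acts non-trivially on $O$, the orbit $O$ has length $n$, and carries no non-trivial system of blocks.

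By the maximality of $\#\Gamma_P$, the map $\Gamma/N_O\to\Gamma_P$ is then an isomorphism, and by (b) and (c) the action of $\Gamma_P$ on $O$ is doubly transitive. Distinct orbits of length $n$ give inequivalent actions, because an isomorphism between two of the extensions \eqref{eq:P} must be $z\mapsto z$ or $z\mapsto z+1$. The claim now follows from (c).

If $O$ is not exceptional, then the image of $N_O$ in $\Gamma_P$ contains $S$. If two normal subgroups of $\Gamma$ have this property, then so does their intersection, since it contains their commutator and $[S,S]=S$. Hence there is a $\tau\in\Gamma$ which acts trivially on all non-exceptional orbits, and maps to an involution in $S$.

On each exceptional orbit, $\tau$ is an even involution, and so moves at most $4\lfloor n/4\rfloor$ points. In all, $\tau$ moves 4 points if $n=5$, at most 8 if $n=6$ or $7$, and at most $2n$ in general. We have $d=15, 27, 63$ for $n=5,6,7$, and $d>(n+1)^2$ for $n\geq8$. In every case $\tau$ moves fewer than $2(\sqrt d-1)$ points, and (a) applies.
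\end{proof}

The Galois group over $\CC(\lambda)$ is a normal subgroup of $G$, and it is transitive because $X$ is geometrically irreducible. For $n\geq4$ it therefore contains $A_d$. For $n=3$ we have $d=3$, and transitivity alone suffices. This proves the first claim of Theorem~\ref{th:main}, and with it Corollary~\ref{cor:radicals}.

\begin{proof}[Proof of Corollary~\ref{cor:parabolic}]
We use the following theorem of Dvornicich and Zannier \cite{dz}. If $R\in\QQ^{\mathrm{ab}}[\lambda,Z]$, and $R(\lambda^j,Z)$ is irreducible over $\QQ^{\mathrm{ab}}$ for all $j\geq1$, then $R(\xi,Z)$ is irreducible over $\QQ^{\mathrm{ab}}$ for all but finitely many roots of unity $\xi$.

Let $R$ be the minimal polynomial of an integral primitive element for the splitting field of $\delta_n$ over $\QQ^{\mathrm{ab}}(\lambda)$. This field is unramified above $\lambda=0$, since that fibre of $X$ has $d$ points. It is therefore linearly disjoint from every $\QQ^{\mathrm{ab}}(\lambda^{1/j})$, and the theorem applies. So for all but finitely many $\xi$, specialization at $\lambda=\xi$ preserves the Galois group, which contains $A_d$.
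\end{proof}

\section{The case of prime period}\label{sec:prime}

The following proposition completes the proof of Theorem~\ref{th:main}. Here we work at the prime $n$, rather than at 2.

\begin{proposition}
If $n=p$ is an odd prime, then the monodromy group of $\lambda:X\to\PP^1$ contains an odd permutation.
\end{proposition}

\begin{proof}
The solutions of \eqref{eq:infinity} have integer coefficients, and so converge on the $p$-adic disc $|\sigma|<1$. They give $r$ disjoint discs in $X'$, each mapping with degree $p$ onto the region $|\lambda|_p>1$. As $rp=2d$, they make up the full preimage of this region.

Consider the disc belonging to a sequence $\epsilon$ with $j$ entries equal to $-1$, where $1\leq j\leq p-1$. From \eqref{eq:infinity} we get
\[1+2\xi_i=(1+2\epsilon_i)(1+2\epsilon_{i+1}\sigma+\cdots),\]
and so $\lambda=\pm\sigma^{-p}(1-2j\sigma+\cdots)$. Thus
\[\frac{\sigma}{\lambda}\frac{d\lambda}{d\sigma}=-p-2j\sigma+\cdots\in\ZZ_p[[\sigma]].\]
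Since $2j$ is a unit, this series has exactly one zero in the disc, and that zero is simple and different from $0$.

The map $X'\to X$ has degree 2, and is unramified where $0<|\sigma|<1$. Hence $d\lambda$ has exactly $r/2=(2^{p-1}-1)/p$ zeros on $Y_0(p)$ with $|\lambda|_p>1$, counted with multiplicity. This number is odd. So some fibre of $\lambda$ contains an odd number of zeros of $d\lambda$, and the monodromy around that critical value is an odd permutation.
\end{proof}

\end{document}
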